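# A short proof of the product Hilton–Milner theorem for unequal uniformities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang determined the maximum of $|\mathcal A||\mathcal B|$ over nontrivial cross-intersecting families $\mathcal A\subseteq\binom{[n]}k$, $\mathcal B\subseteq\binom{[n]}\ell$ with $n\ge2\ell\ge2k\ge6$ and $n>k+\ell$, and found all extremal pairs. We give a short proof of their full theorem. Its only external inputs are the Kruskal–Katona theorem and the fact that shifting does not increase shadows.

## 1. Introduction

Families $\mathcal A,\mathcal B$ are *cross-intersecting* if every member of $\mathcal A$ meets every member of $\mathcal B$. A family is *nontrivial* if it is nonempty and no point lies in all its members. Put

$$M_1=\Big(\tbinom{n-1}{k-1}-\tbinom{n-\ell-1}{k-1}+1\Big)\Big(\tbinom{n-1}{\ell-1}-\tbinom{n-k-1}{\ell-1}+1\Big),$$

$$M_2=\Big(\tbinom{n-2}{\ell-2}+1\Big)\sum_{i=1}^2\Big(\tbinom{n-i}{k-1}-\tbinom{n-\ell-i}{k-1}\Big),\qquad M=\max\{M_1,M_2\}.$$

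For $z\in[n]$ and $X,Y\subseteq[n]\setminus\{z\}$ with $X\cap Y\ne\emptyset$, let $\mathrm{HM}(z,X,Y)$ be the pair

$$\mathcal A=\{A\in\tbinom{[n]}k: z\in A,\ A\cap Y\neq\emptyset\}\cup\{A\in\tbinom{[n]}k:z\notin A,\ X\subseteq A\},$$

$$\mathcal B=\{B\in\tbinom{[n]}\ell: z\in B,\ B\cap X\neq\emptyset\}\cup\{B\in\tbinom{[n]}\ell:z\notin B,\ Y\subseteq B\}.$$

**Theorem 1 (Wu–Zhang [20]).** *Let $n\ge2\ell\ge2k\ge6$ and $n>k+\ell$. If $\mathcal A\subseteq\binom{[n]}k$ and $\mathcal B\subseteq\binom{[n]}\ell$ are nontrivial and cross-intersecting, then $|\mathcal A||\mathcal B|\le M$. Equality holds exactly in the following cases.*

*(i) $M_1\ge M_2$, and the pair is $\mathrm{HM}(z,X,Y)$ with $|X|=k$, $|Y|=\ell$.*

*(ii) $M_2\ge M_1$, and for some disjoint sets $R,Y\subseteq[n]$ with $|R|=2$, $|Y|=\ell$,*

$$\mathcal A=\{A\in\tbinom{[n]}k:A\cap R\ne\emptyset,\ A\cap Y\ne\emptyset\},\qquad \mathcal B=\{B\in\tbinom{[n]}\ell:R\subseteq B\}\cup\{Y\}.$$

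*(iii) $k=\ell=3$, and the pair is $\mathrm{HM}(z,X,Y)$ with $|X|=|Y|=2$.*

**Previous work.** Without nontriviality, the maximum product was found by Pyber [18] and Matsumoto and Tokushige [16]. For $k=\ell$, the bound in Theorem 1 is due to Frankl and Wang [8, 9] for $k\ge8$, to Frankl [5] for $k=3$, and to Huang [12] for all $k\ge3$, with the equality cases. For $k<\ell$, Huang [12] and Bu, Feng, Huang, Lu and Wang [2] showed that $M_1$ can be exceeded, and [2] settles the range $n>100k\ell^2$.

To our knowledge, the only proof of the full theorem is that of Wu and Zhang. It uses a restricted lexicographic comparison theorem, a structure theory and a separate product theorem for critically shifted families, a spectral inequality, and binomial estimates with tables of polynomials and exceptional parameters. It also quotes equality classifications from [10, 12, 17].

**What is new.** The contribution of this paper is a proof that avoids this machinery and proves the equality cases directly. It has three steps.

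1. A shadow inequality reduces the problem to cross-intersecting pairs with no nontriviality condition (Section 3).
2. The possible sizes of such pairs obey a simple recursion. This locates the maximum product by comparing a point with two neighbours (Sections 4 and 5).
3. A gap in the possible values of the maximum degree gives cases (i) and (iii) (Section 6).

**Sources of ideas.** Shadow bounds for families with a prescribed union are due to Mörs [17]; we prove the cases we need. Shifting only while nontriviality survives goes back to Frankl and Füredi [6], and the splitting in Proposition 4 is a short form of the two-core decomposition of [20]. Comparison with two neighbours is in the spirit of [1, 13]. Corollary 8 is a weighted form of an inequality of Hilton and Milner [11]; compare [19]. The classification in Proposition 11 is due to Füredi [10] and, for $k=\ell=3$, Huang [12]. Our proof of it borrows from Frankl and Kupavskii [7] the idea of following degrees along Daykin's compressions.

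## 2. Preliminaries

Fix $d=n-k-\ell\ge1$ throughout. For a family $\mathcal F$ of $(u+d)$-sets, let $\partial\mathcal F$ be the family of $u$-sets contained in some member. Let $f_u(m)$ be the minimum of $|\partial\mathcal F|$ over all such families of size $m$, on any ground set.

The Kruskal–Katona theorem [14, 15] says that this minimum is attained by the first $m$ sets in colex order. Recall that every shadow of an initial colex segment is an initial colex segment. For $u\ge1$ and $p=u+d$, the form of these segments gives

$$f_u\Big(\tbinom tp+j\Big)=\tbinom tu+f_{u-1}(j)\qquad\Big(t\ge p-1,\ \ 0\le j\le\tbinom t{p-1},\ \ \tbinom tp+j\ge1\Big).\tag{1}$$

Gluing two optimal families along one common member gives

$$f_u(i+j-1)+f_u(1)\le f_u(i)+f_u(j)\qquad(i,j\ge1).\tag{2}$$

For $u,v\ge0$ and $N=u+v+d$, let $\mathcal R(u,v)$ be the set of pairs $(|\mathcal H|,|\mathcal G|)$ with $\mathcal H\subseteq\binom{[N]}u$ and $\mathcal G\subseteq\binom{[N]}v$ cross-intersecting. A point of $\mathcal R(u,v)$ is *positive* if both coordinates are positive, and *maximal* if it is maximal in the coordinatewise order. Cross-intersection means that $\mathcal H$ avoids the shadow of $\{[N]\setminus G:G\in\mathcal G\}$. So for integers $x,y\ge0$,

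$$(x,y)\in\mathcal R(u,v)\iff y\le\tbinom Nv\ \text{ and }\ x\le\tbinom Nu-f_u(y).\tag{3}$$

For $u,v\ge1$, two full stars give the *star point* $(D,E)=\big(\binom{N-1}{u-1},\binom{N-1}{v-1}\big)$. By (1), (3) and symmetry, for $x,y\ge0$,

$$\begin{aligned}(x,E+y)\in\mathcal R(u,v)&\iff(x,y)\in\mathcal R(u-1,v),\\ (D+x,y)\in\mathcal R(u,v)&\iff(x,y)\in\mathcal R(u,v-1).\end{aligned}\tag{4}$$

Let $U,V$ be disjoint nonempty sets of equal size. The *compression* $C_{U,V}$ replaces each member $F$ satisfying $F\cap(U\cup V)=V$ by $(F\setminus V)\cup U$, unless that set is already a member. The *shifts* are $C_{ij}=C_{\{i\},\{j\}}$ with $i<j$. They do not increase shadows [4]. A family fixed by all shifts is *shifted*.

**Lemma 2 (Daykin [3]; see [7]).** *Any cross-intersecting pair of uniform families can be turned into a pair of initial lexicographic segments by simultaneous compressions, each preserving cross-intersection.*

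*Proof.* Among the $C_{U,V}$ with $\min U<\min V$ that change the pair, apply one with $|U|$ least, and repeat. Sets move earlier in lexicographic order, so the process ends at initial segments.

Suppose that a new member $(A\setminus V)\cup U$ misses a member $B$ of the other compressed family. Then $B\cap U=\emptyset$, so $B$ is an old member, and $V'=A\cap B$ is a nonempty subset of $V$. Let $U'$ consist of the $|V'|$ least points of $U$. Then $(B\setminus V')\cup U'$ is an old member too: by minimality if $V'\ne V$, and because $B$ was not moved if $V'=V$. But it misses $A$, a contradiction. ∎

## 3. Shadows of families that cover the ground set

In this section fix $u\ge2$ and put

$$p=u+d,\qquad f=f_u,\qquad g=f_{u-1},\qquad c_1=\tbinom{p-1}{u-1}=g(1),\qquad c_2=\tbinom{p-2}{u-1}.$$

Thus $c_1>c_2>0$. Call $m\ge1$ *complete* if $m=\binom tp$ for some $t$. By (2), $g(j+1)-g(j)\le g(2)-g(1)=c_1-c_2$ for $j\ge1$. Hence (1) gives, for $m\ge1$,

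$$f(m+1)-f(m)\le\begin{cases}c_1&\text{if $m$ is complete,}\\ c_1-c_2&\text{otherwise.}\end{cases}\tag{5}$$

A shifted $p$-uniform family with union $[N]$ contains $[p-1]\cup\{j\}$ for $p\le j\le N$. In particular, it has at least $N-p+1$ members.

**Lemma 3.** *Let $\mathcal F$ be a shifted family of $m$ sets of size $p$ with union $[N]$. If $0\le r\le N-p$ and $m-r\le\binom{N-r}p$, then*

$$|\partial\mathcal F|\ge f(m-r)+rc_1.$$

*Proof.* Use induction on $N$. The case $r=0$ is the definition of $f$, so let $r\ge1$. Let $\mathcal F_0$ consist of the members avoiding $N$; it is shifted and has union $[N-1]$. Put $m_0=|\mathcal F_0|\ge N-p$, $h=m-m_0\ge1$ and $t=N-r-1$. Then

$$|\partial\mathcal F|\ge|\partial\mathcal F_0|+g(h).$$

Suppose first that $m_0-r\ge\binom tp$. Write $m_0-r+1=\binom tp+j$, so that $j\ge1$ and $j+h-1\le\binom t{p-1}$. Induction with $r-1$, together with (1) and (2), gives

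$$|\partial\mathcal F|\ge\tbinom tu+g(j)+g(h)+(r-1)c_1\ge\tbinom tu+g(j+h-1)+rc_1=f(m-r)+rc_1.$$

Otherwise $0\le m_0-r<\binom tp$, so $t\ge p$, and induction gives $|\partial\mathcal F_0|\ge f(m_0-r)+rc_1$. It remains to prove $f(m-r)\le f(m_0-r)+g(h)$.

The first $m_0-r$ sets of size $p$ in colex order lie in $[t]$. By double counting, the number of $(p-1)$-sets they contain is at least

$$\frac{p(m_0-r)}{N-p-r}\ge\frac{pm_0}{N-p}\ge h.$$

The last step holds because $N$ has minimum degree in $\mathcal F$, so $h\le pm/N$. Thus they contain the first $h$ sets of size $p-1$. Add one new point to each of these $h$ sets and adjoin them to the segment. The result has $m-r$ members and a shadow of size $f(m_0-r)+g(h)$. ∎

**Proposition 4.** *Let $\mathcal F$ be a family of $m\ge2$ sets of size $p$ with union $[N]$.*

*(a) If $m-1\le\binom{N-1}p$, then $|\partial\mathcal F|\ge f(m-1)+c_1$.*

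*(b) If $m-1\le\binom{N-2}p$, then $|\partial\mathcal F|\ge f(m-1)+c_1+c_2$.*

*(c) If $N\ge p+3$, $m-1=\binom{N-2}p$ and equality holds in (b), then $\mathcal F$ consists of all $p$-subsets of an $(N-2)$-set and one set containing the other two points.*

*Proof.* Apply shifts that change the family and preserve its union, for as long as possible. It suffices to prove (a) and (b) for the final family $\mathcal F^*$.

Call two points $i,j$ *separated* if no member of $\mathcal F^*$ contains both, and no member containing one is turned into a member by exchanging it for the other. If $i<j$ are not separated, then $C_{ij}$ preserves the union, and therefore fixes $\mathcal F^*$.

*Case 1: no two points are separated.* Then $\mathcal F^*$ is shifted, and (a) is Lemma 3 with $r=1$. In (b), the inequalities $1\le N-p\le m-1\le\binom{N-2}p$ force $N-p\ge3$. If $m-2$ is not complete, use Lemma 3 with $r=2$ and (5). If it is complete, then $m-2\le\binom{N-3}p$ and $m-3$ is not complete, so use $r=3$ and (5).

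*Case 2: some two points are separated.* Let $i$ be the least point in a separated pair. Let $W$ be the set of points separated from $i$, and put $W'=\{i,\dots,N\}\setminus W$.

No member meets both $W$ and $W'$. Indeed, such a member avoids $i$, and shifting one of its points in $W'$ to $i$ would give a member containing a separated pair. Also $i\le p-1$. Otherwise all shifts into $[p-1]$ fix $\mathcal F^*$, so $[p-1]\cup\{j\}\in\mathcal F^*$ for all $j\ge p$, and no point is separated from $i$.

Thus $\mathcal F^*$ splits into the members meeting $W$ and those meeting $W'$, say $m_1\ge1$ and $m_2\ge1$ of them. Their shadows overlap only inside $[p-2]$. By (2),

$$|\partial\mathcal F^*|\ge f(m_1)+f(m_2)-\tbinom{p-2}u\ge f(m-1)+\tbinom pu-\tbinom{p-2}u=f(m-1)+c_1+c_2.$$

This proves (a) and (b).

In (c), every family in the shifting sequence attains equality in (b). Moreover $f(m-2)=f(m-1)=\binom{N-2}u$, since each $u$-subset of $[N-2]$ lies in at least two $p$-subsets. So Lemma 3 with $r=2$ excludes Case 1.

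In Case 2 the two parts lie in sets of sizes $N_1,N_2$ with $N_1+N_2-p\le N-2$. If $N_1,N_2>p$, then

$$m\le\tbinom{N_1}p+\tbinom{N_2}p\le\tbinom{N_1+N_2-p}p\le m-1.$$

(For the middle step, overlap the two sets in $p$ points: one $p$-set is counted twice and at least one is missed.) Hence one part is a single set, and $\mathcal F^*$ has a point of degree one.

Now take any family in the sequence that has a point of degree one, and delete the member containing it. The remaining $m-1$ sets have a shadow of size at most $f(m-2)+c_2$. By (a) they cannot cover $N-1$ points, so they are all the $p$-subsets of an $(N-2)$-set. This family therefore has the stated form, and has *two* points of degree one. A shift lowers the degree of only one point, so the preceding family also has a point of degree one. Working backwards proves (c). ∎

**Corollary 5.** *Let $u\ge2$, and let cross-intersecting families $\mathcal H,\mathcal G$ realize a maximal point $(x,y)$ of $\mathcal R(u,v)$. If $1\le y\le\binom{N-s}{v-s}$, where $N=u+v+d$, then the members of $\mathcal G$ have $s$ common points.*

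*Proof.* By (3), their complements have a shadow of size exactly $f(y)$. Suppose the complements cover $N'>N-s$ points. Then $2\le y\le\binom{N'-1}p$. If $y-1$ is not complete, Proposition 4(a) contradicts (5). If it is complete, then $y-1\le\binom{N'-2}p$, and Proposition 4(b) contradicts (5). ∎

## 4. The region $\mathcal R(u,v)$

Here $N=u+v+d$, and $(D,E)$ is the star point.

**Lemma 6.** *If $(x,y)\in\mathcal R(u,v)$ and $y\ge1$, then*

$$x(y+1)\le C(u,v)\Big(\tbinom Nv-y\Big),\qquad\text{where } C(u,v)=\frac{v+1}{N-v}\binom N{u-1}.$$

*Proof.* Use induction on $u+v$. We may assume $x\ge1$, so $u,v\ge1$. Put $w=\binom{N-1}v\ge N-v$. Then $E=vw/(N-v)$ and $\binom Nv=E+w$.

If $y\le E$, then $(\max\{x-D,0\},y)\in\mathcal R(u,v-1)$ by (4). Hence

$$x(y+1)\le D(E+1)+C(u,v-1)(E-y)\le C(u,v)\,w+C(u,v)(E-y).$$

If $y=E+y'$ with $y'\ge1$, then $(x,y')\in\mathcal R(u-1,v)$. The disjointness graph between two levels is biregular, so $x/D\le(w-y')/w$. Hence

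$$x(y+1)=xE+x(y'+1)\le\Big(\frac{vD}{N-v}+C(u-1,v)\Big)(w-y').$$

The first factor on the right is at most $C(u,v)$. By Pascal's identity this amounts to $(u-1)(v+1)\le(N-v-1)(N-u+1)$, which holds factor by factor. ∎

The $u$-sets containing $[t]$ and the $v$-sets meeting $[t]$ give a point $L_t$ of $\mathcal R(u,v)$, with

$$L_t-L_{t+1}=\Big(\tbinom{N-t-1}{u-t},\,-\tbinom{N-t-1}{v-1}\Big).\tag{6}$$

Define $L_t'$ by exchanging "containing" and "meeting". The star point equals $L_1=L_1'$, and by (6) it is the midpoint of $L_2$ and $L_2'$.

**Lemma 7.** *Let $u,v\ge2$, and let $(x,y)\ne(D,E)$ be a maximal point of $\mathcal R(u,v)$ with $x,y\ge2$. Then $\mathcal R(u,v)$ has positive points $(x_\pm,y_\pm)$ with $x_-<x<x_+\le x_-+2D$ such that*

$$\sigma_-=\frac{y_--y}{x-x_-}>0,\qquad \sigma_+=\frac{y-y_+}{x_+-x}>0,\qquad \frac{\sigma_-}{\sigma_+}\ge1+\frac d{\max\{u,v\}-1}.$$

*Proof.* A positive maximal point other than the star point has $x>D$ or $y>E$. By (4), it is a translate of a positive maximal point of $\mathcal R(u,v-1)$ or $\mathcal R(u-1,v)$. Repeat this until a star point is reached. This must happen, because a region with a zero parameter has no positive point.

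Just before the last step we have a region $\mathcal R(u',v')$ and a nonnegative vector $\tau$ with $\tau+\mathcal R(u',v')\subseteq\mathcal R(u,v)$. In the notation of that region, either $(x,y)=\tau+L_2$ and $u'\ge2$, or $(x,y)=\tau+L_2'$ and $v'\ge2$.

In the first case take the points $\tau+L_3$ and $\tau+L_1$. They are positive: this is clear if $u'\ge3$, and if $u'=2$ then $x_-=x-1\ge1$. With $N'=u'+v'+d$, (6) gives

$$\frac{\sigma_-}{\sigma_+}=\frac{\binom{N'-3}{v'-1}}{\binom{N'-3}{u'-2}}\cdot\frac{\binom{N'-2}{u'-1}}{\binom{N'-2}{v'-1}}=1+\frac d{u'-1}.$$

In the second case, $\tau+L_1'$ and $\tau+L_3'$ give the ratio $1+d/(v'-1)$ by symmetry. In both cases each of the two steps changes the first coordinate by at most $\binom{N'-2}{u'-1}\le D$. ∎

Put $\bar x=\binom Nu-\binom{N-v}u$ and $\bar y=\binom Nv-\binom{N-u}v$. Call $(1,\bar y)$ and $(\bar x,1)$ the *endpoints* of $\mathcal R(u,v)$. They arise from one set and all sets meeting it, so any maximal point with a coordinate equal to $1$ is an endpoint.

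**Corollary 8.** *Let $u,v\ge2$ and $\lambda=(\bar y-1)/(\bar x-1)$. Every positive point of $\mathcal R(u,v)$ satisfies $y+\lambda x\le\bar y+\lambda$. Equality holds at the endpoints. Otherwise it can hold only at the star point, and only if $u=v=2$.*

*Proof.* The two endpoints give the same value. A positive point maximizing $y+\lambda x$ is maximal. Lemma 7 cannot apply to it, since that would give $\sigma_-\le\lambda\le\sigma_+$. So it is an endpoint or the star point. If the star point is a maximizer, then so are $L_2$ and $L_2'$. These must then be endpoints, which forces $u=v=2$. ∎

## 5. Maximizing the product

From now on $(a,b)$ is $(k,\ell)$ or $(\ell,k)$. Put

$$J=\tbinom{n-2}{a-2},\quad K=\tbinom{n-2}{b-2},\quad S=\tbinom{n-1}{a-1}-\tbinom{n-b-1}{a-1},\quad T=\tbinom{n-1}{b-1}-\tbinom{n-a-1}{b-1}.$$

Note that $J,K\ge n-2$. The number of $a$-sets meeting both a given pair and a given $b$-set disjoint from it is

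$$Q=S+\tbinom{n-2}{a-1}-\tbinom{n-b-2}{a-1}=2S-J+\tbinom{n-b-2}{a-2}\le2S.$$

We have $M_1=(S+1)(T+1)$, and $M_2=Q(K+1)$ when $a\le b$.

**Lemma 9.** *(a) $aS>2bJ$ and $bT>2aK$.*

*(b) If $a\ge b$, then $Q(K+1)<M_1$.*

*(c) $(2S-J)(K+2)<M$.*

*Proof.* (a) Fix a $b$-set $Y$ in an $(n-1)$-set, and sum over the $S$ subsets $H$ of size $a-1$ that meet $Y$. Since $n\ge2b$,

$$\sum|H\cap Y|=bJ,\qquad\sum|H\cap Y|^2=bJ\Big(1+\frac{(b-1)(a-2)}{n-2}\Big)\le\frac{abJ}2.$$

As $|H\cap Y|$ is not constant, Cauchy–Schwarz gives $aS>2bJ$. The other inequality is symmetric.

(b) By (a), $T+1\ge2(K+1)$. Hence $M_1>2S(K+1)\ge Q(K+1)$.

(c) The first sum above shows $S\le bJ$, so $2S\le nJ\le J(K+2)$. For $a\ge b$ this gives $(2S-J)(K+2)\le2S(K+1)<M_1$. For $a<b$,

$$M_2-(2S-J)(K+2)=\tbinom{n-b-2}{a-2}(K+1)-(2S-J).$$

Here $J\le K$ and $S-J\le\binom{n-2}{a-1}\le K$, so $2S-J\le3K$. Also $\binom{n-b-2}{a-2}\ge n-b-2\ge3$ unless $(n,a,b)=(8,3,4)$. In that case the difference is $32-30>0$. ∎

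**Proposition 10.** *Every positive point $(x,y)$ of $\mathcal R(a-1,b-1)$ satisfies $(S+x)(K+1+y)\le M$. Equality is possible only for $(x,y)=(1,T-K)$.*

*Proof.* In this region $\bar x=S-J$, $\bar y=T-K$ and $D=\binom{n-3}{a-2}\le J$. The product is $M_1$ at $(1,\bar y)$, and is less than $M$ at $(\bar x,1)$ by Lemma 9(c). A maximizer is a maximal point, so it suffices to rule out a maximizer with $x,y\ge2$.

Translate all points by $(S,K+1)$. Write $(\alpha,\beta)$ for the supposed maximizer, and $(\alpha_0,\beta_0)=(S+1,T+1)$ for the first endpoint. If two points $(s,t)$ and $(s',t')$ lie on a line of slope $-\sigma$, then

$$s't'-st=(s'-s)(t-\sigma s').\tag{7}$$

By Corollary 8, all our points lie on or below the line $\Lambda$ through $(\alpha_0,\beta_0)$ of slope $-\lambda$. By (7),

$$st<\alpha_0\beta_0\quad\text{whenever $(s,t)$ is on or below $\Lambda$ and } s>\max\{\alpha_0,\beta_0/\lambda\}.\tag{8}$$

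Counting intersecting pairs in two ways gives $\mu:=\bar y/\bar x=\binom{n-2}{b-1}\big/\binom{n-2}{a-1}$. Hence

$$\frac K\mu=\theta J,\qquad\text{where }\ \theta=\frac{(b-1)(n-a)}{(a-1)(n-b)}=1+\frac{(b-a)(n-1)}{(a-1)(n-b)}.$$

*Case 1: $a\ge b$.* By (8), it suffices to show $\beta_0/\lambda\le\alpha_0$, that is, $\frac{K+2}{\bar y-1}\le\frac{J+2}{\bar x-1}$. This is an equality when $a=b$. When $a>b$, the bounds $K\ge2b-2$ and $\bar y\ge\binom{n-3}{b-2}\ge n-b$ give

$$\frac{K+2}{\bar y-1}\le\frac K{\bar y}\cdot\frac b{b-1}\cdot\frac{n-b}{n-b-1}\le\frac K{\theta\bar y}=\frac J{\bar x}<\frac{J+2}{\bar x-1}.$$

In the remaining cases $a<b$. Put $e=b-a$, so $1\le e\le d$. Now $\lambda\ge\mu>1$, so

$$\frac{\beta_0}\lambda\le\frac{\beta_0}\mu=S+(\theta-1)J+\frac1\mu<\alpha_1:=\alpha_0+\frac{2eJ}{a-1}.\tag{9}$$

In particular $\alpha<\alpha_1$, by (8).

*Case 2: $a<b$ and the maximizer is not the star point.* Let $(\alpha_\pm,\beta_\pm)$ be its neighbours from Lemma 7. On the segment from $(\alpha,\beta)$ to $(\alpha_+,\beta_+)$, take the point with first coordinate $\alpha'=\min\{\alpha_+,\alpha_1\}$. Its product is at most $\alpha\beta$, by the choice of $(\alpha,\beta)$ if $\alpha'=\alpha_+$ and by (8) otherwise.

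Thus (7) gives $\sigma_-\alpha_-\le\beta\le\sigma_+\alpha'$. Using Lemma 7, $\alpha_-\ge\alpha_0$ and Lemma 9(a), we get

$$\frac e{b-2}\le\frac{\sigma_-}{\sigma_+}-1\le\frac{\alpha'-\alpha_-}{\alpha_-}\le\frac{2J}S\min\Big\{1,\frac e{a-1}\Big\}<\frac ab\min\Big\{1,\frac e{a-1}\Big\}.$$

This is false for $b\ge2a$, because then $e\ge a$. It is also false for $b\le2a$, because then $\frac a{a-1}\le\frac b{b-2}$.

*Case 3: $a<b$ and the maximizer is the star point.* Here $\alpha=S+D$. Let $(\alpha_-,\beta_-)$ be the translate of $L_2$. By (6), the line through these two points has slope $-\gamma\mu$, where

$$\gamma=\frac{(b-1)(n-b-1)}{(a-1)(n-a-1)}=1+\frac{ed}{(a-1)(b-1+d)}.$$

Since $J\ge n-2$, we have $D-1\ge J\frac{n-a-1}{n-2}$. With $n\ge2b$, this gives

$$\gamma(D-1)\ge\frac J{a-1}\cdot\frac{b-1}2.$$

Next use $d\ge e$, Lemma 9(a), and $a(b-1+e)=b(b-1)-e(e-1)$ to get

$$(\gamma-1)S\ge\frac{e^2}{(a-1)(b-1+e)}\cdot\frac{2bJ}a\ge\frac J{a-1}\cdot\frac{2e^2}{b-1}.$$

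By the AM–GM inequality, these two bounds add up to at least $2eJ/(a-1)$. Hence $\gamma\alpha\ge\alpha_1$, and (9) gives $\gamma\mu\alpha>\beta_0\ge\beta_-$. By (7),

$$\alpha\beta-\alpha_-\beta_-=(\alpha-\alpha_-)(\beta_--\gamma\mu\alpha)<0,$$

a contradiction. ∎

## 6. Pairs of Hilton–Milner size

In this section $(a,b)=(k,\ell)$, so $S>2J$ by Lemma 9(a). Write $\mathcal A(z)=\{A\setminus\{z\}:z\in A\in\mathcal A\}$ and $\mathcal A(\bar z)=\{A\in\mathcal A:z\notin A\}$, and similarly for $\mathcal B$. Degrees are taken in $\mathcal A$.

**Proposition 11.** *Let $\mathcal A\subseteq\binom{[n]}k$ and $\mathcal B\subseteq\binom{[n]}\ell$ be cross-intersecting, with $|\mathcal A|=S+1$, $|\mathcal B|=T+1$ and $\mathcal A$ nontrivial. Then the pair is $\mathrm{HM}(z,X,Y)$, where either $(|X|,|Y|)=(k,\ell)$, or $k=\ell=3$ and $|X|=|Y|=2$.*

*Proof.* Let $z$ have maximum degree, and suppose first that $\deg z>J$. Since $\mathcal A(\bar z)\neq\emptyset$, we have $|\mathcal B(z)|\le T$, so $\mathcal B(\bar z)\ne\emptyset$. By (4),

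$$(x,y)=\big(|\mathcal A(z)|-J,\ |\mathcal B(\bar z)|\big)$$

is a positive point of $\mathcal R(a-1,b-1)$. Then $y\le T-K$, so $|\mathcal B(z)|>K$, and

$$(x',y')=\big(|\mathcal A(\bar z)|,\ |\mathcal B(z)|-K\big)$$

is a positive point of the same region. Their sum is $(\bar x+1,\bar y+1)$, so both give equality in Corollary 8.

In particular both points are maximal. By (4), the pairs $(\mathcal A(z),\mathcal B(\bar z))$ and $(\mathcal B(z),\mathcal A(\bar z))$ also realize maximal points, so Corollary 5 applies to them. There are three possibilities.

- **$(x,y)=(\bar x,1)$.** Then $\mathcal A(\bar z)=\{X\}$ and $\mathcal B(\bar z)=\{Y\}$ for some intersecting $X,Y$. The pair is contained in $\mathrm{HM}(z,X,Y)$, and equals it by counting.

- **$(x,y)=(1,\bar y)$.** Then $\deg z=J+1$ and $|\mathcal A(\bar z)|=S-J$. By Corollary 5 with $s=1$, the family $\mathcal A(\bar z)$ has a common point $w$, and $\mathcal B(\bar z)$ has a common point $w'$. By maximality, $\mathcal A(z)$ contains every $(a-1)$-subset of $[n]\setminus\{z\}$ through $w'$, and so it has a member through $w$. Thus $\deg w\ge S-J+1>\deg z$, a contradiction.

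- **$a=b=3$ and $x=y=x'=y'=n-3$.** By Corollary 5 with $s=2$, the family $\mathcal A(\bar z)$ consists of all triples in $[n]\setminus\{z\}$ containing some pair $X$. The same holds for $\mathcal B(\bar z)$ with a pair $Y$. Since $n\ge7$, cross-intersection forces $X\cap Y\ne\emptyset$, and forces the members of $\mathcal A(z)$ and $\mathcal B(z)$ to meet $Y$ and $X$, respectively. By counting, the pair is $\mathrm{HM}(z,X,Y)$.

In the first outcome $\deg z=S>2J$. In the third, $\deg z=2J-1$ and every point has degree at least $2$. So we have also proved that

$$\deg z>J\quad\Longrightarrow\quad\deg z+\deg w>2J\ \text{ for every } w\ne z.\tag{10}$$

Finally, suppose that all degrees are at most $J$, and apply Lemma 2. At the end, the point $1$ has degree $S+1$. Consider the first compression $C_{U,V}$ after which the maximum degree exceeds $J$, and let $z$ attain this maximum. Then $z\in U$. For $w\in V$, the compression does not change $\deg z+\deg w$, so this sum is at most $2J<S$. The compressed family $\mathcal A$ is therefore nontrivial, and the compressed pair contradicts (10). ∎

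## 7. Proof of Theorem 1

The listed pairs are nontrivial and cross-intersecting. Their products are $M_1$ in (i), $M_2$ in (ii), and $(3n-8)^2=M_1$ in (iii). In (iii) we have $M_1>M_2$ by Lemma 9(b). So all of them attain $M$.

Conversely, let a nontrivial cross-intersecting pair have product at least $M$. We show that it is one of the listed pairs. Since $M\ge(S+1)(T+1)$, after possibly interchanging the families we may assume

$$\mathcal A\subseteq\tbinom{[n]}a,\qquad\mathcal B\subseteq\tbinom{[n]}b,\qquad\alpha:=|\mathcal A|\ge S+1.$$

Put $\beta=|\mathcal B|\ge2$ and $\mathcal F=\{[n]\setminus B:B\in\mathcal B\}$. As $\mathcal B$ is nontrivial, $\mathcal F$ has union $[n]$. Use the notation of Section 3 with $u=a$ and $p=n-b$. Then

$$\alpha\le\tbinom na-|\partial\mathcal F|,\qquad\tbinom na-c_1=S+\tbinom{n-1}a,\qquad\tbinom na-c_1-c_2=Q+\tbinom{n-2}a.$$

We have $\beta\le\binom{n-1}p$, since otherwise (1) would give $|\partial\mathcal F|\ge\binom{n-1}a+c_1$ and hence $\alpha\le S$.

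*Case 1: $\beta\ge K+2$.* By Proposition 4(a) and (3), $(\alpha-S,\beta-1)\in\mathcal R(a,b-1)$. By (4), $(\alpha-S,\beta-K-1)$ is a positive point of $\mathcal R(a-1,b-1)$. Proposition 10 now gives $(\alpha,\beta)=(S+1,T+1)$ and $M=M_1$. By Proposition 11, the pair is as in (i) or (iii).

*Case 2: $\beta\le K+1$.* Since $M\ge Q(K+1)$, we have $\alpha\ge Q$. Also $K=\binom{n-2}p$. So Proposition 4(b) and (3) give

$$(x,y):=(\alpha-Q,\ \beta-1)\in\mathcal R(a,b-2).$$

Among the sets counted by $Q$, consider those with exactly one point in the given pair. A random $(a-1)$-subset of the other $n-2$ points meets the given $b$-set with probability at least $b/(n-2)$. Hence

$$Q\ge\frac{2b}{n-2}\binom{n-2}{a-1}>\frac{b-1}{n-b}\binom{n-2}{a-1}=C(a,b-2).$$

Lemma 6 now gives

$$M\le\alpha\beta=Q(y+1)+x(y+1)\le Q(K+1)-\big(Q-C(a,b-2)\big)(K-y).$$

Therefore $y=K$, $x=0$ and $M=Q(K+1)$. By Lemma 9(b), $a<b$, so $(a,b)=(k,\ell)$ and $M=M_2$.

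Equality also holds in Proposition 4(b). By Proposition 4(c), $\mathcal B$ consists of all $\ell$-sets containing a pair $R$, together with one set $Y$ disjoint from $R$. Every member of $\mathcal A$ then meets both $R$ and $Y$, and $|\mathcal A|=Q$. This is (ii). ∎

## References

1. R. Ahlswede, L. H. Khachatrian, The complete intersection theorem for systems of finite sets, *European J. Combin.* 18 (1997), 125–136.
2. X. Bu, L. Feng, Z. Huang, L. Lu, Q. Wang, On a conjecture regarding the product version of the Hilton–Milner theorem, arXiv:2607.06443.
3. D. E. Daykin, A simple proof of the Kruskal–Katona theorem, *J. Combin. Theory Ser. A* 17 (1974), 252–253.
4. P. Frankl, The shifting technique in extremal set theory, in *Surveys in Combinatorics 1987*, Cambridge Univ. Press, 81–110.
5. P. Frankl, The maximum of the product of non-trivial cross-intersecting 3-graphs, *Combinatorics and Number Theory* 15, no. 1, 1–8.
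6. P. Frankl, Z. Füredi, Non-trivial intersecting families, *J. Combin. Theory Ser. A* 41 (1986), 150–153.
7. P. Frankl, A. Kupavskii, Diversity, arXiv:1811.01111.
8. P. Frankl, J. Wang, A product version of the Hilton–Milner theorem, *J. Combin. Theory Ser. A* 200 (2023).
9. P. Frankl, J. Wang, A product version of the Hilton–Milner theorem II, arXiv:2605.09246.
10. Z. Füredi, Cross-intersecting families of finite sets, *J. Combin. Theory Ser. A* 72 (1995), 332–339.
11. A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* (2) 18 (1967), 369–384.
12. Y. Huang, A sharp product bound for non-trivial cross-intersecting families, arXiv:2606.23322.
13. Y. Huang, Y. Peng, Non-empty pairwise cross-intersecting families, arXiv:2306.03473.
14. G. O. H. Katona, A theorem of finite sets, in *Theory of Graphs (Tihany, 1966)*, Akadémiai Kiadó, 1968, 187–207.
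15. J. B. Kruskal, The number of simplices in a complex, in *Mathematical Optimization Techniques*, Univ. of California Press, 1963, 251–278.
16. M. Matsumoto, N. Tokushige, The exact bound in the Erdős–Ko–Rado theorem for cross-intersecting families, *J. Combin. Theory Ser. A* 52 (1989), 90–97.
17. M. Mörs, A generalization of a theorem of Kruskal, *Graphs Combin.* 1 (1985), 167–183.
18. L. Pyber, A new generalization of the Erdős–Ko–Rado theorem, *J. Combin. Theory Ser. A* 43 (1986), 85–90.
19. C. Shi, P. Frankl, J. Qian, On non-empty cross-intersecting families, arXiv:2009.09396.
20. B. Wu, H. Zhang, On the product of nontrivial cross-intersecting families, arXiv:2610.34944.
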